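\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\e{\epsilon}
\def\p{\partial}
\def\o{\overline}
\def\b{\bar}
\def\mb{\mathbb}
\def\mc{\mathcal}
\def\n{\nabla}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Sharp conditions for positivity preserving]{Sharp conditions for positivity preserving along flows over projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan introduced a flow over the projective bundle $P(E^*)\to M$ and showed that it keeps the curvature of $\mc{O}_{P(E^*)}(1)$ semipositive under a null eigenvector assumption. We weaken this assumption to a pointwise optimal one and drop the K\"ahler condition. For ample $E$ of rank at least two, we show that the assumption can be omitted if and only if $M$ is a curve. For the tangent bundle, and for every holomorphic Lie algebroid, we add a torsion term and obtain a flow which preserves the semipositivity of arbitrary Finsler metrics with no assumption. This extends theorems of Bando, Mok and Ustinovskiy. We also prove that both flows exist for a short time, and that Wan's flow can become singular in finite time.
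\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Bando \cite{Bando} in dimension three, and Mok \cite{Mok} in general, showed that the K\"ahler-Ricci flow keeps the holomorphic bisectional curvature nonnegative. This is the first step of Mok's uniformization theorem. Ustinovskiy \cite{U1} extended their result to Hermitian metrics, using one of the Hermitian curvature flows of Streets and Tian \cite{ST}.

Ampleness, the hypothesis of Mori's theorem \cite{Mori}, corresponds to positivity of Finsler metrics \cite{Ko}. The counterexamples to the Griffiths conjecture \cite{DX,OA} show that Hermitian metrics do not suffice to detect it. With Mori's theorem and that conjecture in mind, Wan \cite{Wan} looked for a flow of Finsler metrics which preserves positivity, and obtained a conditional result. We determine how far his condition can be weakened, and we construct an unconditional flow for the tangent bundle.

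Let $E$ be a holomorphic vector bundle of rank $r$ over a compact connected complex manifold $M$ of dimension $n$, and let $p:P=P(E^*)\to M$ be the bundle of lines in $E^*$. All Finsler metrics $G$ on $E^*$ are taken to be strongly pseudoconvex. The curvature of $\mc{O}_P(1)$ splits into horizontal and vertical parts,
\[
\sqrt{-1}\p\b\p\log G=\sqrt{-1}c_{\alpha\b\beta}dz^\alpha\wedge d\b z^\beta+\omega_{FS}(G),
\]
the first of which is denoted by $-\Psi$ in \cite{Wan}. We call $G$ \emph{semipositive} or \emph{positive} when this form is so on $P$. For Hermitian $G$, these notions are Griffiths semipositivity and positivity of the dual metric on $E$.

Let $\omega=\omega(t)$ be a smooth family of Hermitian metrics on $M$ and put $\Omega=p^*\omega+\omega_{FS}(G)$. Wan's flow is
\begin{equation}\label{flow}
\frac{\p}{\p t}\log G=\Delta_\Omega\log G=\tr_\omega c+r-1,\qquad G(0)=G_0 .
\end{equation}
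In \cite{Wan}, $\omega$ is determined by $G$; this case is included by taking $\omega(t)=\omega(G(t))$. Let $R$ be the Chern curvature of $\omega$. Take orthonormal bases $\{e_\alpha\}$ of $TM$ and $\{\p_a\}$ of the vertical tangent space, and for a horizontal vector $u$ set
\begin{align*}
T(u,\b u)&=\sum_{\alpha,\beta}R(u,\b u,e_\beta,\b e_\alpha)\,c(e_\alpha,\b e_\beta)-\sum_{a,\beta}|(\p_ac)(u,\b e_\beta)|^2,\\
\wt T(u,\b u)&=T(u,\b u)+\sum_{a,\beta}|(\p_{\b a}c)(u,\b e_\beta)|^2 .
\end{align*}

\begin{defn}\label{nea}
A horizontal Hermitian form $S$ satisfies the \emph{null eigenvector assumption} along a solution if, on each compact time interval, there is a constant $C$ such that $S(u,\b u)\ge-C\e|u|^2_\omega$ whenever $\e\geq 0$, the form $\sqrt{-1}\p\b\p\log G+\e p^*\omega$ is semipositive on $P$, and $u$ is a null vector of it.
\end{defn}

The case $\e=0$ is the sign condition displayed in \cite{Wan}. The case $\e>0$ spells out the Lipschitz hypothesis of the tensor maximum principle \cite[Theorem 4.6]{CK}, through which that condition is applied. The main theorem of \cite{Wan} says that \eqref{flow} preserves semipositivity if $\omega$ is K\"ahler and $T$ satisfies the null eigenvector assumption. Since $\wt T\ge T$, our first result weakens both hypotheses.

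\begin{thm}[=Theorem \ref{thmA}]\label{A}
For any Hermitian metrics $\omega(t)$ and any Finsler metric $G_0$, the flow \eqref{flow} has a unique smooth solution for a short time. If $G_0$ is semipositive and $\wt T$ satisfies the null eigenvector assumption, then $G(t)$ is semipositive as long as it exists.
\end{thm}

The form $\wt T$ is optimal: it is the infimum of the possible speeds of a simple zero eigenvalue of $c$, given $c$ and its vertical derivative at the point (Proposition \ref{sharp}).

One would like to have no assumption at all, at least for a well chosen $\omega(G)$. Wan proved that none is needed when $n=1$. In higher dimensions no choice works.

\begin{thm}[=Theorem \ref{thmB}]\label{B}
Let $E$ be ample and $n,r\ge2$. There is a semipositive Finsler metric $G_0$ on $E^*$ such that, for every smooth family $\omega(t)$ of Hermitian metrics on $M$, the solution of \eqref{flow} fails to be semipositive for all small $t>0$.
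\end{thm}

This applies even to $T\mb P^n$, so an unconditional theorem needs a different equation. For $E=TM$, let $\omega(G)$ be the horizontal form whose matrix is the inverse of $G^{\alpha\b\beta}=\p^2G/\p v_\alpha\p\b v_\beta$, as in \cite[Remark 2.1]{Wan}. It varies along the fibers unless $G$ is Hermitian. With $\Omega=\omega(G)+\omega_{FS}(G)$ and the torsion $\tau$ of $G$, we consider
\begin{equation}\label{tflow}
\frac{\p}{\p t}\log G=\Delta_\Omega\log G+|\tau|^2,\qquad G(0)=G_0 .
\end{equation}
Section \ref{sec3} defines $\tau$ and this flow for every bundle with a holomorphic bracket. For the tangent bundle the result is as follows.

\begin{thm}[see Theorem \ref{thmC}]\label{C}
Let $G_0$ be any semipositive Finsler metric on $T^*M$. Then \eqref{tflow} has a unique smooth solution for a short time, and $G(t)$ is semipositive as long as it exists. If $G_0$ is positive at all points of one fiber, then $G(t)$ is positive on $P$ for $t>0$.
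\end{thm}

For K\"ahler initial metrics this gives the theorem of Bando and Mok, and for Hermitian ones it is \cite[Theorem 0.1]{U1}. The coefficient $1$ of $|\tau|^2$ cannot be replaced by any other number (Proposition \ref{kappa}).

We record two further consequences of our arguments.

\begin{cor}[=Corollary \ref{hym}]
Let $E$ be a Griffiths positive bundle over a compact K\"ahler manifold $(M,\omega)$, with $n,r\ge2$. Then the Hermitian-Yang-Mills flow carries some Griffiths positive metric on $E$ to a metric which is not Griffiths semipositive.
\end{cor}

\begin{prop}[see Proposition \ref{sing}]
Over a flat elliptic curve there is a positive Finsler metric on a bundle of rank two for which \eqref{flow} exists only for a finite time.
\end{prop}

\begin{rem}
For a fixed K\"ahler metric, \eqref{flow} is the geodesic-Einstein flow of \cite{Wan2} up to an additive constant, and uniqueness was proved there. The last proposition answers the question of long-time existence in \cite[Remark 2.4]{Wan2} negatively. We do not study the long-time behavior of \eqref{tflow}, and we do not obtain a new proof of Mori's theorem.
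\end{rem}

Section \ref{sec1} collects the analytic tools and a gluing lemma. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec2}, and Theorem \ref{C} in Section \ref{sec3}. Section \ref{sec4} contains the applications.

\section{Preliminaries}\label{sec1}

\subsection{Complex Finsler vector bundles}
Let $X$ be $E^*$ minus its zero section, with local coordinates $(z^\alpha,v_i)$. A Finsler metric is a smooth function $G:X\to(0,\infty)$ with $G(z,\lambda v)=|\lambda|^2G(z,v)$ and with $G^{i\b j}=\p^2G/\p v_i\p\b v_j$ positive definite. A \emph{weight} of $G$ is a function $\phi=\log G(s)$, where $s$ is a local holomorphic section of $X\to P$. In coordinates $(z^\alpha,w^a)$ on $P$ with $p(z,w)=z$,
\begin{equation}\label{c}
c_{\alpha\b\beta}=\phi_{\alpha\b\beta}-\phi_{\alpha\b b}\phi^{\b ba}\phi_{a\b\beta},
\end{equation}
where subscripts on $\phi$ denote derivatives. Thus $c(u,\b u)$ is the minimum of the Levi form of $\phi$ over the lifts of $u\in TM$. The minimizing lift is the horizontal one, which we also denote by $u$. For a family of metrics it follows that
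\begin{equation}\label{var}
(\p_tc)(u,\b u)=(\p\b\p\,\p_t\phi)(u,\b u).
\end{equation}
Define $N_{i\alpha}$ by $G^{i\b j}N_{i\alpha}=\p^2G/\p z^\alpha\p\b v_j$, and put $\delta v_i=dv_i+N_{i\alpha}dz^\alpha$. On $X$ one has (cf. \cite{Ko}, \cite[Section 1]{Wan})
\begin{equation}\label{dec}
\p\b\p G=Gc_{\alpha\b\beta}\,dz^\alpha\wedge d\b z^\beta+G^{i\b j}\delta v_i\wedge\delta\b v_j .
\end{equation}
So $G$ is semipositive (resp. positive) exactly when it is plurisubharmonic (resp. strictly plurisubharmonic) on $X$.

Given $x\in P$ and any coordinates $z$ centered at $p(x)$, we can choose $w$ so that the coordinates $(Z^A)=(z,w)$ are centered at $x$ and
\begin{equation}\label{normal}
\phi_{a\b b}=\delta_{ab},\qquad \phi_{\alpha\b b}=0,\qquad \phi_{AB\b b}=0\qquad\text{at }x.
\end{equation}
A linear change gives the first two conditions. Replacing $w^b$ by $w^b+\frac12\phi_{AB\b b}(x)Z^AZ^B$ then gives the third.

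\subsection{Maximum principles}
The first lemma is a form of Hamilton's argument \cite{Ham}.

\begin{lemma}\label{ham}
Let $S$ be a compact manifold, let $f$ be smooth on $S\times[0,t_0]$, and put $m(t)=\min_Sf(\cdot,t)$. Assume $m(0)\ge0$, and let $C,b\ge0$.
\begin{enumerate}
\item If $\p_tf\ge-C|m|-b$ at the minimum points whenever $m<0$, then $m(t)\ge-bte^{Ct}$.
\item If $\p_tf\ge-C|m|$ at all minimum points, then $m(t)\ge e^{-Ct}m(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $m$ is Lipschitz. At an interior time where it is differentiable, $m'$ equals $\p_tf$ at any minimum point. Apply Gronwall's inequality.
\end{proof}

We also need Bony's strong maximum principle, in the form due to Brendle and Schoen.

\begin{thm}[{\cite[Proposition 4]{BS}}]\label{bony}
Let $Y_1,\dots,Y_k$ be smooth vector fields on an open subset of $\mb R^N$, and let $f\ge0$ be a smooth function with
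\[
\sum_jD^2f(Y_j,Y_j)\le C\Big(-\inf_{|\xi|\le1}D^2f(\xi,\xi)+|Df|+f\Big).
\]
If a path $\gamma$ starts in $\{f=0\}$ and $\gamma'=\sum_j a_jY_j(\gamma)$ with smooth $a_j$, then $\gamma$ stays in $\{f=0\}$.
\end{thm}

\subsection{Degenerate parabolic equations}
Our flows need not be strictly parabolic. We solve them by adding a viscosity term and using Oleinik's inequality \cite{OR}. Fix a Riemannian metric $\gamma$ on $P$, with connection $\n$. Let $F$ be smooth on an open subset of $[0,1]\times J^2P$ containing $[0,1]\times\{\text{zero section}\}$, and consider
\begin{equation}\label{visc}
\p_t\varphi=F(t,j^2\varphi)+\e\Delta_\gamma\varphi,\qquad\varphi(0)=0 .
\end{equation}
Write the linearization of $F$ at $\varphi$ as $a^{ij}\n_i\n_j+b^i\n_i+b^0$, and put $a[\varphi]=(a^{ij})$.

\begin{lemma}\label{exist}
Assume $a[0]\ge0$ at $t=0$. Assume also that there are $\delta,A>0$ such that, for $0<\e\le1$, every smooth solution of \eqref{visc} with $\sup_t\|\varphi(t)\|_{C^4}\le\delta$ satisfies $a[\varphi]\ge-A\e t\gamma^{-1}$. Then \eqref{visc} with $\e=0$ has a smooth solution for a short time. A solution for $\e=0$ with $a[\varphi]\ge0$ is the only smooth solution.
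\end{lemma}
\begin{proof}
Shrink $\delta$ so that the jets concerned lie in a compact subset of the domain of $F$. For $\e>0$ the equation is strictly parabolic at $t=0$, so it has a local solution. We estimate it while $\|\varphi\|_{C^4}\le\delta$ and $t\le\min(1,1/(2A))$, with constants independent of $\e$. In this range $a_\e=a+\e\gamma^{-1}\ge\frac\e2\gamma^{-1}$ and $|\n^2a_\e|\le C$.

For every symmetric tensor $S$ we have Oleinik's inequality
\begin{equation}\label{ole}
|(\n a_\e^{ij})S_{ij}|^2\le Ca_\e^{ij}\gamma^{kl}S_{ik}S_{jl}.
\end{equation}
To see this, diagonalize $S$ in an orthonormal frame and transport the frame along a geodesic. Each diagonal entry $h$ of $a_\e$ is then a nonnegative function on $\mb R$, so $h'^2\le2h\sup|h''|$. The Cauchy-Schwarz inequality gives \eqref{ole}.

Put $\mc L=\p_t-a_\e^{ij}\n_i\n_j-b^i\n_i$. For $k\le3$, $\mc L\n^k\varphi$ involves at most four derivatives of $\varphi$, so it is bounded. For $k\ge4$, differentiating \eqref{visc} writes $\mc L\n^k\varphi$ as a sum of $k$ terms of the form $(\n a_\e^{ij})\n_i\n_j\n^{k-1}\varphi$ and a remainder of order at most $k$. The remainder is bounded if $k=4$. If $k\ge5$ it is affine in $\n^k\varphi$, with coefficients controlled by $\|\varphi\|_{C^{k-1}}$. In the identity
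\[
\mc L|\n^k\varphi|^2=2\langle\mc L\n^k\varphi,\n^k\varphi\rangle-2a_\e^{ij}\langle\n_i\n^k\varphi,\n_j\n^k\varphi\rangle,
\]
the last term absorbs the terms of order $k+1$, by \eqref{ole}. Induction on $k$ and the maximum principle give
\[
\mc L|\n^k\varphi|^2\le C_k(1+|\n^k\varphi|^2),\qquad|\n^k\varphi|^2\le C_k't .
\]
Hence $\|\varphi\|_{C^4}\le\delta/2$ up to a time $t_1>0$ independent of $\e$. The solutions therefore extend to $[0,t_1]$ with uniform bounds on all derivatives, and a subsequence converges as $\e\to0$.

For uniqueness, let $\varphi+\psi$ be another solution. Taylor's formula and interpolation give, on a compact time interval,
\[
|\p_t\psi-a^{ij}\n_i\n_j\psi-b^i\n_i\psi-b^0\psi|\le C\|\psi\|_{C^2}^2\le C'\|\psi\|_{C^4}\|\psi\|_{C^0}.
\]
Since $a[\varphi]\ge0$, we get $\frac{d}{dt}\|\psi\|_{C^0}\le C''\|\psi\|_{C^0}$ almost everywhere, so $\psi=0$.
\end{proof}

\subsection{Metrics with prescribed germs}
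Call a smooth function on an open subset of $P$ \emph{admissible} if it is plurisubharmonic, and strictly so along the fibers. The regularized maximum $\wt\max$ of \cite[I.5.18]{Dem} preserves admissibility and strict plurisubharmonicity.

\begin{lemma}\label{glue}
Let $G_+$ be a positive Finsler metric, and let $B(x,\delta)$ denote the balls in $P$ for its curvature form.
\begin{enumerate}
\item Every admissible germ $\psi$ at $x$ is a weight near $x$ of a semipositive Finsler metric. If $\psi$ is strictly plurisubharmonic off $x$, the metric can be taken positive off $x$.
\item There is $\delta_0>0$ with the following property. If $x\in P$, $\delta<\delta_0$ and $\psi$ is admissible on $B(x,9\delta)$, then $G_+$ can be changed on a compact subset of that ball into a semipositive Finsler metric with weight $\e\psi$ on $B(x,\delta)$, for some $\e>0$.
\item If $G_+$ is Hermitian, every germ $G'$ of a semipositive Hermitian metric over a point of $M$ extends to a semipositive Hermitian metric on $E^*$.
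\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi_+$ be a weight of $G_+$.

(1) Take coordinates $Z$ centered at $x$ and a cutoff $\chi$ equal to $1$ near $x$. For small $\e$, the weight $\phi'=\phi_++\e\chi\log|Z|^2$ is strictly plurisubharmonic off $x$. On a small ball replace it by $\wt\max(\phi',\psi-A)$. For large $A$ this equals $\phi'$ near the boundary and $\psi-A$ near $x$.

(2) Choose coordinates and a weight with $\phi_+=|Z|^2+O(|Z|^3)$, with bounds uniform in $x$. Cutting off the error term on $6\delta\le|Z|\le8\delta$ changes the Levi form by $O(\delta)$, and makes the weight $|Z|^2$ on $|Z|\le6\delta$. Replace $|Z|^2$ by $\wt\max(|Z|^2,9\delta^2)$, chosen constant for $|Z|\le2\delta$ and equal to $|Z|^2$ for $|Z|\ge4\delta$. Now add $\e\chi\psi$, where $\chi=1$ for $|Z|\le4\delta$ and $\chi$ is supported in $|Z|<6\delta$. The result is admissible for $|Z|\le4\delta$, and strictly plurisubharmonic elsewhere if $\e$ is small.

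(3) Take coordinates with $G'$ defined over $|z|<3$. Let $\chi=1$ for $|z|\le1$, with support in $|z|<2$. Fix $\e>0$ such that $e^{\e\chi\log|z|^2}G_+$ is positive over $z\ne0$, and put
\[
G=e^{\wt\max(\e\chi\log|z|^2,\,-A)}G_++\chi\big(\delta e^{|z|^2}G'-e^{-A}G_+\big).
\]
Take $\delta$ small and then $A$ large. Over $|z|\le1$, $G$ is a sum of two plurisubharmonic Hermitian metrics. Elsewhere it is a small perturbation of a fixed positive metric. Near $z=0$ it equals $\delta e^{|z|^2}G'$. There we replace $|z|^2$ by $\wt\max(|z|^2,\eta)$ with $\eta>0$ small, and finally we multiply by a constant.
\end{proof}

\section{The flow over the projective bundle}\label{sec2}

\subsection{Positivity preserving under the sharp assumption}

\begin{prop}\label{main}
Let $G$ be a Finsler metric, $\omega$ a Hermitian metric on $M$, and $\e\ge0$. Suppose that $\sqrt{-1}\p\b\p\log G+\e p^*\omega$ is semipositive and has a null vector $u$ at $x$. Then $u$ is horizontal and
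\[
\p\b\p(\tr_\omega c)(u,\b u)\ge\wt T(u,\b u)-C\e|u|_\omega^2,
\]
where $C$ depends only on $n$ and on bounds for the curvature and torsion of $\omega$.
\end{prop}
\begin{proof}
Since $p^*\omega$ annihilates vertical vectors, $u$ is orthogonal to them for $\p\b\p\phi$, so it is horizontal. Choose a holomorphic frame $\{e_\alpha\}$ of $TM$ whose Gram matrix is $I+O(|z|^2)$ at $p(x)$. Then
\begin{equation}\label{tr}
\p\b\p(\tr_\omega c)(u,\b u)=\sum_{\alpha,\beta}R(u,\b u,e_\beta,\b e_\alpha)c(e_\alpha,\b e_\beta)+\sum_\alpha\p\b\p\big(c(e_\alpha,\b e_\alpha)\big)(u,\b u).
\end{equation}
We estimate each term of the last sum in its own coordinates. Fix $e=e_\alpha$, choose $z$ with $e=\p/\p z^1$, and choose $w$ as in \eqref{normal}. Extend $u$ with constant coefficients. By \eqref{c}, at $x$ we have $dc_{\beta\b\gamma}=d\phi_{\beta\b\gamma}$ and
\begin{equation}\label{second}
\p_u\p_{\b u}c_{1\b1}=\phi_{1\b1u\b u}-\sum_a\big(|\phi_{1\b au}|^2+|\phi_{1\b a\b u}|^2\big)=\phi_{u\b u1\b1}-\sum_a|\p_ac_{u\b1}|^2 .
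\end{equation}

Let $V=V^a\p/\p w^a$ have constant coefficients. Evaluating the semipositive form on $u+\b z^1V$ gives the function
\[
\phi_{u\b u}+\e|u|_\omega^2+2\re(\b z^1V^a\phi_{a\b u})+|z^1|^2\phi_{a\b b}V^a\b V^b .
\]
It is nonnegative and vanishes at $x$. Applying $\p_1\p_{\b1}$ at $x$, we obtain
\[
\phi_{u\b u1\b1}+\e\,\p_1\p_{\b1}|u|^2_\omega+2\re(V^a\phi_{a\b u1})+|V|^2\ge0 .
\]
Take $V^a=-\o{\phi_{a\b u1}}=-\p_{\b a}c_{u\b1}$. With \eqref{second} this gives
\[
\p_u\p_{\b u}c_{1\b1}\ge\sum_a|\p_{\b a}c_{u\b1}|^2-\sum_a|\p_ac_{u\b1}|^2-\e\,\p_1\p_{\b1}|u|^2_\omega .
\]
For the Chern connection of $\omega$, $\p_1\p_{\b1}|u|_\omega^2=|\n_eu|^2-R(e,\b e,u,\b u)$. Since $[e,u]=0$ and $\n e=0$ at $p(x)$, the vector $\n_eu$ is the torsion evaluated on $(e,u)$. So the last term is $O(\e|u|^2_\omega)$. The other two sums do not depend on the coordinates. Summing over $\alpha$ in \eqref{tr} proves the claim.
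\end{proof}

\begin{thm}\label{thmA}
For any Hermitian metrics $\omega(t)$ and any Finsler metric $G_0$, the flow \eqref{flow} has a unique smooth solution for a short time. If $G_0$ is semipositive and $\wt T$ satisfies the null eigenvector assumption, then $G(t)$ is semipositive as long as it exists.
\end{thm}
\begin{proof}
Write $G=e^\varphi G_0$. By \eqref{var}, the linearization of $\tr_\omega c$ is the horizontal trace of $\p\b\p$, so $a[\varphi]\ge0$ for every Finsler metric. Lemma \ref{exist} gives existence and uniqueness.

Let $m(t)$ be the minimum of $c(u,\b u)/|u|^2_{\omega(t)}$ over the projectivization of $p^*TM$. If $m(t)=-\e<0$, the horizontal lift of a minimizing vector is a null vector of the semipositive form $\sqrt{-1}\p\b\p\log G+\e p^*\omega$. By \eqref{var}, Proposition \ref{main} and the assumption, $(\p_tc)(u,\b u)\ge-C\e|u|^2_\omega$. The time derivative of the denominator contributes $O(\e)$ as well. Lemma \ref{ham}(1) with $b=0$ gives $m\ge0$.
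\end{proof}

The next proposition shows that no further term depending on $c$ and its vertical derivative can be gained.

\begin{prop}\label{sharp}
Let $E$ be ample and let $\omega(0)$ be K\"ahler. Let $(z,w)$ be coordinates centered at $x\in P$, with $z$ normal for $\omega(0)$. Let $\delta,\lambda_2,\dots,\lambda_n>0$, and let $S_{a\alpha\b\beta}$ be any complex numbers with $S_{a1\b1}=0$. There is a semipositive $G_0$, positive off $x$, such that at $x$ and $t=0$
\[
\phi_{a\b b}=\delta_{ab},\qquad c=\operatorname{diag}(0,\lambda_2,\dots,\lambda_n),\qquad\p_ac_{\alpha\b\beta}=S_{a\alpha\b\beta},
\]
and $\p_tc_{1\b1}=\wt T(\p_1,\p_{\b1})+(n+3)\delta$ along \eqref{flow}.
\end{prop}
The condition $S_{a1\b1}=0$ is forced by semipositivity.
\begin{proof}
The function $q(z)=\sum_a|S_{a\alpha\b1}z^\alpha|^2$ does not depend on $z^1$. Put
\[
\psi=|w|^2+\sum_{\beta\ge2}\lambda_\beta|z^\beta|^2+2\re(S_{a\alpha\b\beta}w^az^\alpha\b z^\beta)+|z^1|^2\big(q+\delta|z|^2+A|w|^2\big).
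\]
Then $\psi_{1\b1}=q+\delta(|z|^2+3|z^1|^2)+A|w|^2$. Up to terms of second order, $\psi_{a\b1}=S_{a\alpha\b1}z^\alpha$, and $\psi_{\beta\b1}$ is linear in $w,\b w$ for $\beta\ge2$. So the Schur complement of the Levi matrix in the entry $(1,\b1)$ is at least
\[
\delta|z|^2+(A-C)|w|^2-O(|z|^3+|w|^3),
\]
with $C$ independent of $A$. For large $A$ the germ $\psi$ is admissible, and strictly plurisubharmonic off $x$. Lemma \ref{glue}(1) gives $G_0$. The germ satisfies \eqref{normal}, and
\[
\sum_\alpha\psi_{1\b1\alpha\b\alpha}=\sum_{a,\alpha}|S_{a\alpha\b1}|^2+(n+3)\delta=\sum_{a,\alpha}|\p_{\b a}c_{1\b\alpha}|^2+(n+3)\delta .
\]
Now use \eqref{var}, \eqref{tr} and \eqref{second} with $e_\alpha=\p/\p z^\alpha$.
\end{proof}

\begin{rem}
If $n,r\ge2$, one can choose $S$ so that $T<0<\wt T$ on the only null direction of $G_0$. Then the assumption of \cite{Wan} fails, while by continuity that of Theorem \ref{thmA} holds for a short time.
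\end{rem}

\subsection{Loss of positivity in higher dimensions}
Let $n,r\ge2$. For $K>0$ consider, on the trivial bundle over $\mb C^n$, the semipositive Hermitian metric
\begin{equation}\label{model}
H_K=\sum_i|v_i|^2+K^2|z^1v_1+z^2v_2|^2
\end{equation}
and the holomorphic curve $\iota(\zeta)=(\zeta,0,\dots,0;\,0,1,0,\dots,0)$. We also write $\iota$ for its projection to $P$. Along $\iota$ we have $H_K=1$, and the Levi form of $H_K$ is $|dv|^2+K^2|dz^2+\zeta dv_1|^2$. Minimizing over $dv$ and using \eqref{dec}, we get $c(u,\b u)=K^2|u^2|^2/(1+K^2|\zeta|^2)$. Therefore
\begin{equation}\label{speed}
(\tr_\omega c)\circ\iota=\frac{K^2|dz^2|_\omega^2}{1+K^2|\zeta|^2}.
\end{equation}
We shall use the following observation three times.
\begin{itemize}
\item[$(*)$] Suppose that at $t=0$, along a holomorphic disc in $P$, the weight $\phi$ is harmonic and $\p_t\phi$ is not subharmonic. Then $G(t)$ fails to be semipositive for all small $t>0$.
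\end{itemize}
Indeed, at some point of the disc $\phi_{\zeta\b\zeta}=0$ and $\p_t\phi_{\zeta\b\zeta}<0$.

For a given $\omega$, the function \eqref{speed} is not subharmonic when $K$ is large. To handle all $\omega$ at once, we place many copies of the model over a compact curve.

\begin{thm}\label{thmB}
Let $E$ be ample and $n,r\ge2$. There is a semipositive Finsler metric $G_0$ such that, for every smooth family $\omega(t)$ of Hermitian metrics on $M$, the solution of \eqref{flow} fails to be semipositive for all small $t>0$.
\end{thm}
\begin{proof}
Fix a positive Finsler metric $G_+$. As $\det E$ is ample, $M$ is projective and contains a smooth compact curve $\Sigma$. Choose a holomorphic line subbundle $\ell$ of the conormal bundle of $\Sigma$, and a Hermitian norm $|\cdot|_0$ on $\ell$. Cover $\Sigma$ by finitely many compact sets $\Sigma_\nu\subset\Sigma$. We take each of them inside a chart in which $E$ is trivialized, $\Sigma=\{z^2=\dots=z^n=0\}$, and $dz^2$ spans $\ell$.

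\emph{Step 1: disjoint balls.} Let $\eta>0$ be small. In the $\nu$-th chart, mark the points $a\in\eta\mb Z[\sqrt{-1}]$ of the $z^1$-axis which lie within $\eta$ of $\Sigma_\nu$. Over each marked point we shall choose a point $x=(a,0,\dots,0;[b])\in P$. The disc
\[
D_x=\{(\zeta,0,\dots,0;[b]):|\zeta-a|\le3\eta\}
\]
lies in $B(x,\delta)$, where $\delta=C_1\eta$ and $C_1$ is independent of $\eta,\nu,a,b$.

We choose the points $x$ one after another so that the balls $B(x,9\delta)$ are disjoint. Two such balls can meet only if their marked points are at distance $O(\eta)$. So each choice is constrained by at most $N$ earlier ones, with $N$ independent of $\eta$. The fibers have positive dimension, so for small $\eta$ no fiber is covered by $N$ balls of radius $18\delta$. Thus each choice is possible. We also take $\eta$ so small that on every $p(D_x)$
\begin{equation}\label{osc}
\max|dz^2|_0^2\le2\min|dz^2|_0^2 .
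\end{equation}

\emph{Step 2: the metric.} For each $x$, translate $z^1$ and make a constant unitary change of $v$, so that $a=0$ and $b=(0,1,0,\dots,0)$. Put $K=1/\eta$. For small $\eta$, the function $\psi=\log(H_K/|v_2|^2)$ is defined and admissible on $B(x,9\delta)$. Apply Lemma \ref{glue}(2) in each of the disjoint balls. We obtain a semipositive $G_0$ whose weight near $D_x$ is $\e_x\psi$ with $\e_x>0$. This weight vanishes on $D_x$.

\emph{Step 3: an arbitrary base metric.} Let $\omega=\omega(0)$ be any Hermitian metric. The ratio $|\xi|_\omega^2/|\xi|^2_0$, for $0\neq\xi\in\ell$, is a function on $\Sigma$. Let $\Lambda$ be its maximum. It is attained at a point $\zeta_0$ with $|\zeta_0|\le\eta$ in the coordinate of some $D_x$. By \eqref{speed}, $\tr_\omega c$ is on $D_x$ a positive constant multiple of
\[
f(\zeta)=\frac{|dz^2|^2_\omega}{1+|\zeta|^2/\eta^2}.
\]
By \eqref{osc},
\[
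f(\zeta_0)\ge\frac\Lambda2\min|dz^2|_0^2>\frac\Lambda{10}\max|dz^2|_0^2\ge\max_{|\zeta|=3\eta}f .
\]
So $f$ is not subharmonic, and $(*)$ applies.
\end{proof}

\section{A flow with torsion}\label{sec3}

\subsection{Definition of the flow}
A \emph{holomorphic bracket} on $E$ consists of a holomorphic bundle map $\rho:E\to TM$ and a skew $\mb C$-bilinear bracket on the sheaf of holomorphic sections, with
\[
[s,fs']=f[s,s']+(\rho(s)f)s'.
\]
The Jacobi identity is not required. Holomorphic Lie algebroids are examples; they include $TM$, logarithmic tangent bundles and tangent bundles of regular foliations.

Regard sections of $E$ as fiberwise linear functions on $E^*$. The rules $\{s,s'\}=[s,s']$, $\{s,f\}=\rho(s)f$ and $\{f,f'\}=0$, for functions $f,f'$ on $M$, define a holomorphic bivector field $\Pi$ on $X$. We write $\{f,g\}=\Pi^{AB}f_Ag_B$, where in this section $(Z^A)=(z,v)$. For $E=TM$ this is the canonical Poisson bracket of $T^*M$. For a smooth real function $G$ put
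\[
Q(G)=\tfrac12\Pi^{AC}\o{\Pi^{BD}}G_{A\b B}G_{C\b D}.
\]
This is a quadratic expression in the Levi form of $G$, and it is nonnegative wherever that form is semipositive. For holomorphic $f_i$ and signs $\sigma_i=\pm1$,
\begin{equation}\label{sq}
Q\Big(\sum_i\sigma_i|f_i|^2\Big)=\sum_{i<j}\sigma_i\sigma_j|\{f_i,f_j\}|^2 .
\end{equation}
For vector fields $f_i$ and $\sigma_i=1$, the right side is Ustinovskiy's expression \cite[Section 3]{U2} for the speed of his flow at a metric induced by global vector fields.

Let $G$ be a Finsler metric. Since $\Pi$ is homogeneous of degree $-1$, $Q(G)/G$ is a function on $P$. Define the torsion by
\[
\tau_{ij}=\Pi(\delta v_i,\delta v_j),\qquad|\tau|^2=\frac1{2G}G^{i\b k}G^{j\b l}\tau_{ij}\o{\tau_{kl}} .
\]
As $\Pi(dz^\alpha,dz^\beta)=0$ and $\Pi(\delta v_i,dz^\alpha)=\rho_i^\alpha$, the decomposition \eqref{dec} gives
\begin{equation}\label{Q}
Q(G)/G=G^{i\b j}\rho_i^\alpha\o{\rho_j^\beta}\,c_{\alpha\b\beta}+|\tau|^2 .
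\end{equation}
We consider the flow of Finsler metrics
\begin{equation}\label{pflow}
\p_tG=Q(G)+(r-1)G,\qquad G(0)=G_0 .
\end{equation}
For $E=TM$ we have $\tau_{\alpha\beta}=N_{\beta\alpha}-N_{\alpha\beta}$, and \eqref{pflow} is \eqref{tflow}.

\subsection{Positivity preserving along the flow}
The main point is that the Levi form of a solution, viewed as a function on the tangent bundle of $X$, solves an equation of the same kind. Let $Y$ be $T^{1,0}X$ minus its zero section, with coordinates $(Z^A,U^A)$. For real $G$ and holomorphic $f$ put
\[
\wh G=G_{A\b B}U^A\b U^B,\qquad f^\sharp=f_AU^A .
\]
The tangent lift $\wh\Pi$ of $\Pi$, a standard construction of Poisson geometry (see \cite{Cou}), is the bivector on $Y$ with
\[
\{Z^A,Z^B\}^\wedge=0,\qquad\{Z^A,U^B\}^\wedge=\Pi^{AB},\qquad\{U^A,U^B\}^\wedge=U^C\p_C\Pi^{AB}.
\]
It satisfies
\begin{equation}\label{lift}
\{f^\sharp,g^\sharp\}^\wedge=\Pi^{AB}(f_{AC}g_B+f_Ag_{BC})U^C+(\p_C\Pi^{AB})f_Ag_BU^C=\{f,g\}^\sharp .
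\end{equation}
The differentials $df^\sharp$ span the holomorphic cotangent spaces of $Y$, so \eqref{lift} also shows that $\wh\Pi$ is independent of the coordinates. Let $\wh Q$ be the operator built from $\wh\Pi$ as $Q$ is from $\Pi$.

\begin{lemma}\label{key}
For every smooth real function $G$ we have $\wh{Q(G)}=\wh Q(\wh G)$.
\end{lemma}
\begin{proof}
At a given point both sides depend only on the $4$-jet of $G$. So we may assume that $G$ is a real polynomial in $Z,\b Z$. Diagonalizing its Hermitian matrix of coefficients, we write $G=\sum\sigma_i|f_i|^2$ with $f_i$ holomorphic. Then $\wh G=\sum\sigma_i|f_i^\sharp|^2$. By \eqref{sq} and \eqref{lift}, both sides equal $\sum_{i<j}\sigma_i\sigma_j|\{f_i,f_j\}^\sharp|^2$.
\end{proof}

\begin{thm}\label{thmC}
Let $E$ carry a holomorphic bracket, and let $G_0$ be a semipositive Finsler metric on $E^*$.
\begin{enumerate}
\item Every smooth solution of \eqref{pflow} is semipositive, and it is positive if $G_0$ is positive.
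\item There is a unique smooth solution for a short time.
\item If $\rho$ is surjective and $G_0$ is positive at all points of one fiber, then $G(t)$ is positive for all $t>0$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) With (2) in view, we treat solutions $G=e^\varphi G_0$, on a compact time interval, of
\[
\p_tG=Q(G)+(r-1)G+\e G\Delta_\gamma\varphi,\qquad0\le\e\le1 .
\]
This equation has the form \eqref{visc}. The constants below may depend on a bound for $\|\varphi\|_{C^4}$, but not on $\e$. Choose a Hermitian metric on $P$, and for $U\in Y$ put
\[
\mu(U)=G_0\cdot\big(|U|_P^2+|\p\log G_0(U)|^2\big),
\]
where $|U|_P$ is the length of the image of $U$ in $TP$. Then $\mu>0$. The function $\wh G/\mu$ is invariant under scaling of $U$ and under the action of $\mb C^*$ on $X$. So its minimum $m(t)$ over $Y$ is attained on the compact manifold $S=\{G_0=1,\ \mu=1\}$. By \eqref{dec}, $G(t)$ is semipositive exactly when $m(t)\ge0$, and positive exactly when $m(t)>0$.

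The function $\wh G-m\mu$ is nonnegative on $Y$ and vanishes at a minimum point $y\in S$. Its Levi form at $y$ is therefore semipositive, and so $\wh Q(\wh G-m\mu)(y)\ge0$. Since $\wh Q$ is quadratic and $m$ is bounded, $\wh Q(\wh G)(y)\ge-C|m|$. By Lemma \ref{key},
\begin{equation}\label{ode}
\p_t\wh G(y)=\wh Q(\wh G)(y)+(r-1)m+O(\e)\ge-C|m|-C\e .
\end{equation}
For $\e=0$, Lemma \ref{ham}(2) gives $m(t)\ge e^{-Ct}m(0)$. This proves (1).

(2) The principal part of the linearized equation is $\Pi^{AC}\o{\Pi^{BD}}G_{C\b D}\p_A\p_{\b B}$, acting on functions pulled back from $P$. It is linear in the Levi form of $G$, and nonnegative when that form is. Hence $a[\varphi]\ge C\min(m,0)\gamma^{-1}$. By \eqref{ode} and Lemma \ref{ham}(1), $m\ge-C\e t$ for $t\le1$. So Lemma \ref{exist} gives existence. By (1), every solution has $a[\varphi]\ge0$, which gives uniqueness.

(3) As in \cite{U1}, we use Theorem \ref{bony}. We apply it to $\wh G\ge0$ in a relatively compact coordinate domain with variables $(Z,U,t)$, $t>0$. Put $\nu=-\inf_{|\xi|\le1}D^2\wh G(\xi,\xi)$. Let $H$ be the Levi form of $\wh G$ in $(Z,U)$ plus $\nu$ times the Euclidean form. Then $H\ge0$, so at each point $H=\sum_k\theta_k\otimes\b\theta_k$ for some $(1,0)$-forms $\theta_k$. For a vector $V$ and $W=\wh\Pi(H(\cdot,\b V),\cdot)$, the Cauchy-Schwarz inequality gives
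\begin{equation}\label{cs}
H(W,\b W)=\sum_l\Big|\sum_k\o{\theta_k(V)}\,\wh\Pi(\theta_k,\theta_l)\Big|^2\le H(V,\b V)\sum_{k,l}|\wh\Pi(\theta_k,\theta_l)|^2 .
\end{equation}
The last sum is $2\wh Q(\wh G)+O(\nu)$, and $\wh Q(\wh G)=\p_t\wh G-(r-1)\wh G$.

Let $U_i$ be the coordinate on $Y$ given by $dv_i$. Define smooth vector fields
\[
W^i=\wh\Pi\big(\p(\p\wh G/\p\b U_i),\,\cdot\,\big).
\]
For $V=\p/\p U_i$ we have $W=W^i+O(\nu)$, so \eqref{cs} yields
\[
\p\b\p\wh G(W^i,\o{W^i})\le C\big(\nu+|D\wh G|+\wh G\big).
\]
The left side is the sum of $D^2\wh G$ on the real part and on the imaginary part of $W^i$. By Theorem \ref{bony}, the zero set of $\wh G(t)$ is invariant under the local flows of all real linear combinations of these fields.

Now $W^i(z^\alpha)=G^{j\b i}\rho_j^\alpha$. As $\rho$ is surjective, the projections of the $W^i$ span $TM$. So the image in $M$ of the zero set of $\wh G(t)$ is open. It is closed because $S$ is compact. For small $t>0$ it misses the base point of the given fiber, by continuity. Hence it is empty and $G(t)$ is positive. By (1), it remains positive at later times.
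\end{proof}

\section{Applications}\label{sec4}

\subsection{The case of a curve}
Let $n=1$. At a null vector as in Definition \ref{nea}, the function $\tr_\omega c$ has the minimum value $-\e$. The vertical derivatives of $c$ vanish there, so $\wt T=O(\e)$. Thus \eqref{flow} always preserves semipositivity, which is \cite[Proposition 3.1]{Wan}. By Theorem \ref{thmB}, for ample bundles of rank at least two this property characterizes curves.

Even over a curve the solution need not exist for all time. To show this we follow a $2$-jet at a fixed point of an involution, an idea used by Lempert and Vivas \cite{LV} for geodesics of K\"ahler metrics.

\begin{prop}\label{sing}
Let $M=\mb C/2\pi\mb Z[\sqrt{-1}]$, $\omega=\sqrt{-1}dz\wedge d\b z$ and $E=L\oplus L$, where $L$ is a line bundle of large degree. There is a positive Finsler metric $G_0$ for which the maximal existence time of \eqref{flow} is at most $\frac12\log\frac43$.
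\end{prop}
\begin{proof}
Let $\chi$ be the weight of a metric on $L$ with curvature $k\omega$, $k$ constant. On $P=M\times\mb P^1$ put $w=v_2/v_1$ and $\theta=\re z$. The function
\[
\psi(w)=\tfrac12\log\big(|1+2w^2|^2+2|w|^2+|w|^4\big)=|w|^2+2\re w^2+O(|w|^4)
\]
is the weight of a positive metric on $\mc O_{\mb P^1}(1)$, because $1+2w^2,\ w,\ w^2$ form a basis of $H^0(\mb P^1,\mc O(2))$. Let $G_0$ have weight $\chi+\psi(e^{\sqrt{-1}\theta}w)$. It is positive when $k$ is large.

The equation for $\phi-\chi$ and its initial value are invariant under $w\mapsto-w$, and under $(z,w)\mapsto(z+s,e^{-\sqrt{-1}\re s}w)$ for $s\in\mb C$. By uniqueness so is the solution. Hence
\[
\phi=\chi+f(t)+a(t)|w|^2+\re\big(b(t)e^{2\sqrt{-1}\theta}w^2\big)+O(|w|^4),
\]
where $a>0$ by strong pseudoconvexity. By \eqref{c},
\[
\tr_\omega c=k-\re\big(be^{2\sqrt{-1}\theta}w^2\big)-\frac{|b|^2}{a}|w|^2+O(|w|^4).
\]
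So $b'=-b$ and $a'=-|b|^2/a$, with $a(0)=1$ and $b(0)=2$. This gives $a^2=4e^{-2t}-3$, which forces $t<\frac12\log\frac43$.
\end{proof}

\subsection{Split bundles}
In the following case the term gained in Theorem \ref{thmA} cancels the negative term of $T$ exactly. For $r=1$ and a fixed K\"ahler metric, the statement is a known property of the heat flow (cf. \cite{NT}).

\begin{cor}
Suppose that the metrics $\omega(t)$ satisfy $R(u,\b u,y,\b y)\ge0$ whenever $u\perp y$. Let $E=L_1\oplus\dots\oplus L_r$ be a sum of line bundles, and let $G_0$ be a semipositive Finsler metric invariant under the diagonal torus $(S^1)^r$. Then the solution of \eqref{flow} stays semipositive.
\end{cor}
\begin{proof}
By uniqueness, $G(t)$ is invariant. On the dense set where all $v_i\ne0$, use the coordinates $w^a=\log(v_a/v_r)$. The weight $\log(G/|v_r|^2)$ depends only on $z$ and $\re w$. So $(\phi_{a\b b})$ is real and $\p c/\p w^a=\p c/\p\b w^a$. The two sums of squares in $\wt T$ therefore cancel there, and by continuity everywhere.

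Let $u$ be a unit null vector as in Definition \ref{nea}. Diagonalize $c$ in an orthonormal basis with $e_1=u$. The eigenvalues satisfy $\lambda_\beta\ge\lambda_1=-\e$, so
\[
\wt T(u,\b u)=\sum_{\beta\ge2}R(u,\b u,e_\beta,\b e_\beta)(\lambda_\beta+\e)-\e\sum_\beta R(u,\b u,e_\beta,\b e_\beta)\ge-C\e .
\]
Now apply Theorem \ref{thmA}.
\end{proof}

\subsection{Hermitian-Yang-Mills flow}
Let $\omega$ be a fixed K\"ahler metric, and let $G_0$ be dual to a Hermitian metric on $E$. Then \eqref{flow} is the Hermitian-Yang-Mills flow $h^{-1}\p_th+\Lambda R^h+(r-1)I=0$, by \cite[Remark 2.1]{Wan}. This flow exists for all time \cite{Don}.

\begin{cor}\label{hym}
Let $n,r\ge2$, and suppose that $E$ has a Griffiths positive metric. For every K\"ahler metric $\omega$, the Hermitian-Yang-Mills flow carries some Griffiths positive metric on $E$ to a metric which is not Griffiths semipositive.
\end{cor}
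\begin{proof}
Let $G_+$ be a positive Hermitian metric on $E^*$. Fix a chart and a trivialization. For large $K$,
\[
\p_\zeta\p_{\b\zeta}\frac{|dz^2|^2_\omega}{1+K^2|\zeta|^2}\Big|_{\zeta=0}=\big(\p_\zeta\p_{\b\zeta}|dz^2|^2_\omega-K^2|dz^2|_\omega^2\big)\big|_{\zeta=0}<0 .
\]
By Lemma \ref{glue}(3), the germ of $H_K$ at $z=0$ extends to a semipositive Hermitian metric $G_0$. By \eqref{speed} and $(*)$, its evolution is not semipositive at some time $t_1>0$. On Hermitian metrics the flow is strictly parabolic, so it depends continuously on the initial value. Hence the same holds at time $t_1$ for the positive initial metric $G_0+sG_+$, when $s>0$ is small.
\end{proof}

\subsection{K\"ahler-Ricci flow and Hermitian curvature flow}
Let $E=TM$, and let $G=g^{\alpha\b\beta}v_\alpha\b v_\beta$ be Hermitian. Then $N_{\beta\alpha}=-\Gamma^\gamma_{\alpha\beta}v_\gamma$ for the Chern connection of $g$. So $\tau_{\alpha\beta}=-\Theta^\gamma_{\alpha\beta}v_\gamma$, where $\Theta$ is the Chern torsion. By \eqref{Q}, the flow \eqref{tflow} becomes
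\[
\p_tg^{\gamma\b\delta}=S^{\gamma\b\delta}+\tfrac12g^{\alpha\b\mu}g^{\beta\b\nu}\Theta^\gamma_{\alpha\beta}\o{\Theta^\delta_{\mu\nu}}+(n-1)g^{\gamma\b\delta},
\]
where $S$ is the second Chern-Ricci curvature. Up to rescaling this is the flow of \cite{U1}, and for a K\"ahler initial metric it is the K\"ahler-Ricci flow. Theorem \ref{thmC} thus contains \cite[Theorem 0.1]{U1} and the preservation theorem of Bando and Mok.

Finally we show that the coefficient of the torsion term is forced. The case $\kappa=0$ below is the flow of \cite[Remark 2.1(2)]{Wan}.

\begin{prop}\label{kappa}
Let $n\ge2$ and $\kappa\in\mb R\setminus\{1\}$. There is a semipositive Hermitian metric on $T^*\mb P^n$ whose evolution by
\[
\p_t\log G=\Delta_\Omega\log G+\kappa|\tau|^2,\qquad\Omega=\omega(G)+\omega_{FS}(G),
\]
fails to be semipositive for all small $t>0$.
\end{prop}
\begin{proof}
Up to rescaling this is a Hermitian curvature flow, so it has a Hermitian solution for a short time \cite[Proposition 5.1]{ST}. Consider the metric $H_1$ of \eqref{model} on $T^*\mb C^n$. Among the $v_\alpha$ and $f=z^1v_1+z^2v_2$, the only nonzero brackets are $\{v_1,f\}=v_1$ and $\{v_2,f\}=v_2$. By \eqref{sq}, $Q(H_1)=|v_1|^2+|v_2|^2$, which equals $1$ along $\iota$. Also $|dz^2|^2_{\omega(H_1)}=1+|z^2|^2=1$ along $\iota$. By \eqref{speed} and \eqref{Q}, the speed of the flow at $H_1$ along $\iota$ is
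\[
n-1+\kappa+\frac{1-\kappa}{1+|\zeta|^2}.
\]
Applying $\p_\zeta\p_{\b\zeta}$ gives $(1-\kappa)(|\zeta|^2-1)/(1+|\zeta|^2)^3$. This is negative at $\zeta=0$ if $\kappa<1$, and at $\zeta=2$ if $\kappa>1$. Extend the germ of $H_1$ over that point to $T^*\mb P^n$ by Lemma \ref{glue}(3), and apply $(*)$.
\end{proof}

\end{document}
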